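\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bid}{\mathsf{b}}
\newcommand{\ask}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof: }}

\begin{document}

\title{\bf Mean-field limit and asymptotics for\\ heterogeneous markets in price formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Lasry--Lions free-boundary model of price formation from a market of $N$ agents who trade whenever the best bid meets the best ask. The agents may differ in drift, volatility and transaction cost, with an arbitrary distribution of types, so the usual reduction to the heat equation is not available. We show that the limit system has a unique solution with continuous price, global on the real line, and that the best bid and ask converge to this price almost surely.

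If the valuations of the agents are exponentially ergodic and an equilibrium exists, the price of the finite market approaches the equilibrium price exponentially fast from every initial allocation, up to an error that is a negative power of $N$. It follows that the mean-field limit is uniform in time and that heterogeneity cannot sustain price cycles. The main step is to view each agent as a relay with hysteresis, which makes the dynamics an $L^1$ contraction.
\end{abstract}

\noindent 2020 {\bf MSC:} 35R35, 60K35, 47J40, 91B26

\section{Introduction}

Consider a market for a single good, in which buyers quote bids, vendors quote asks, and all quotes fluctuate at random. When a bid meets an ask at some price $p$, the good changes hands and the two agents exchange roles. Because of a transaction cost $a>0$, the new vendor asks $p+a$ and the new buyer bids $p-a$. Lasry and Lions \cite{LL} proposed to describe such a market by two densities $f_B$, $f_V$ and a price $p(t)$ that solve
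\begin{equation}\label{LL}
\left\{\begin{aligned}
&\partial_tf_B-\partial_x^2f_B=\lambda(t)\,\delta_{p(t)-a}\quad\text{for }x<p(t),\qquad f_B=0\quad\text{for }x\ge p(t),\\
&\partial_tf_V-\partial_x^2f_V=\lambda(t)\,\delta_{p(t)+a}\quad\text{for }x>p(t),\qquad f_V=0\quad\text{for }x\le p(t),\\
&\lambda(t)=-\partial_xf_B(p(t),t)=\partial_xf_V(p(t),t).
\end{aligned}\right.
\end{equation}
The system is posed on the line, or on an interval $[-A,B]$ with Neumann conditions.

Two questions about this model are basic. The first is whether it is really the limit of a market with many agents. The second, which motivates the work of Gonz\'alez and Gualdani \cite{GG}, is whether the price settles down or oscillates forever.

For \eqref{LL} itself, much is known about the second question. Exponential convergence near equilibrium was obtained in \cite{GG}. Chayes, Gonz\'alez, Gualdani and Kim \cite{CGGK} proved global existence and uniqueness for a variant with a modified rule near the endpoints; see also \cite{MMPW}. Caffarelli, Markowich and Pietschmann \cite{CMP} then found that
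$$\sum_{n\ge0}f_B(x+na,t)-\sum_{n\ge0}f_V(x-na,t)$$
solves the heat equation, which gives global existence and the asymptotics on the line. With the same device, Caffarelli, Markowich and Wolfram \cite{CMW} showed on the interval that the price converges provided it stays in $(-A+a,B-a)$. This transformation uses that all agents have the same cost and the same constant coefficients. We know of no substitute even for two groups of agents with different costs. Moreover, stability can be lost when the model is changed: a dependence on the trend of the price produces a Hopf bifurcation \cite{GGS}.

Less is known about the first question. Burger, Caffarelli, Markowich and Wolfram \cite{BCMW} point out that the microscopic origin of \eqref{LL} had remained unclear. They obtain \eqref{LL} as a limit of a Boltzmann-type equation, but their passage from the agents to that equation is formal. Markets of diffusing agents go back to Bak, Paczuski and Shubik \cite{BPS}, and hydrodynamic limits are known for other two-species systems with different rules \cite{BC,DF}. To our knowledge, convergence of a finite market to \eqref{LL} has not been proved.

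\medskip

In this paper we answer both questions for general heterogeneous populations. We prove that the finite market converges to the unique solution of a multi-type version of \eqref{LL}, with no smallness or regularity assumption on the initial densities. Under an ergodicity assumption on the individual agents, we prove that the price of the finite market stabilizes from any initial state, with quantitative bounds that are uniform in time.

The starting point is a change of variables. Give each agent a \emph{valuation} $X$, and let her bid $X-a/2$ when she is a buyer and ask $X+a/2$ when she is a vendor. A trade then leaves every valuation unchanged, so the valuations are independent processes. (The macroscopic trace of this fact, that $f_B(x,t)+f_V(x+a,t)$ solves the heat equation, appears in \cite{BCMW}.) The interaction only decides who holds the good. An agent buys when her bid rises to the price and sells when her ask falls to it, so she is a relay in the sense of hysteresis theory \cite{Visintin}. The price is the input that keeps the number of holders constant.

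Now run two markets on the same valuations. While the price is higher in the first one, no agent can newly become a holder in the first market only. Since each market conserves the good, the number of agents on which the two markets disagree cannot increase. This argument does not use the form of the equation or any regularity of the free boundary.

The inequality for one agent is the relay version of an inequality of Hilpert \cite{Hilpert}. Counting discrepancies is the classical coupling method for attractive particle systems \cite{Liggett,Rez}. In Section \ref{sec-stability} we average over a family of equilibria, in the spirit of Kruzhkov and Kuznetsov \cite{Kuz}. The work specific to our problem lies in showing that the limit price is continuous and that discrepancies disappear at a definite rate.

\section{Main results}\label{sec-main}

We begin with one agent. Let $\Omega$ be the real line or a compact interval, and let $(\Theta,\varrho)$ be a standard Borel probability space of \emph{types}. To each type we attach three Lipschitz functions $\mu_\theta,b_\theta,s_\theta$ on $\mR$, measurable in $\theta$. We assume that, for some $K\ge1$ and all $\theta$,
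\begin{equation}\label{coeff}
|\mu_\theta|,\ |\mu_\theta'|,\ |b_\theta(0)|\le K,\qquad K^{-1}\le b_\theta',\ s_\theta',\ s_\theta-b_\theta\le K .
\end{equation}
The valuation of an agent of type $\theta$ solves
$$dX=\mu_\theta(X)\,dt+\sqrt2\,dW,$$
with reflection at the endpoints of $\Omega$, if there are any. Its generator is $\cL_\theta=\partial_x^2+\mu_\theta\partial_x$. The \emph{state} $\sigma(t)$ of the agent is $0$ if she is a buyer, and $1$ if she is a vendor, that is, if she holds one unit of the good. Her bid and ask are
$$\bid(t)=b_\theta(X(t)),\qquad \ask(t)=s_\theta(X(t)).$$
Both are defined at all times, but she only quotes the one that corresponds to her state. Through $b_\theta$ and $s_\theta$, the volatility of the quotes and the transaction cost may depend on the type and on the price level.

For a price $y$, put $x^-_\theta(y)=s_\theta^{-1}(y)$ and $x^+_\theta(y)=b_\theta^{-1}(y)$. The \emph{band}
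$$U_\theta(y)=(x^-_\theta(y),x^+_\theta(y))$$
has length between $K^{-2}$ and $K^2$. Let $\cP$ be the interior of the set of $y$ such that $U_\theta(y)\subset\Omega$ for all $\theta$. It is an open interval, and $\cP=\mR$ if $\Omega=\mR$.

\medskip

\noindent{\bf The finite market.} Take a sequence of agents with independent Brownian motions and i.i.d.\ data $(\theta_i,X_i(0),\sigma_i(0))$, where $\theta_i$ has law $\varrho$. We assume that there is $p_I\in\cP$ such that, for every $\eps>0$,
\begin{equation}\label{initial}
\begin{aligned}
&\bid(0)<p_I\ \text{ on }\{\sigma(0)=0\},&&\PP(\sigma(0)=0,\ \bid(0)>p_I-\eps)>0,\\
&\ask(0)>p_I\ \text{ on }\{\sigma(0)=1\},&&\PP(\sigma(0)=1,\ \ask(0)<p_I+\eps)>0.
\end{aligned}
\end{equation}
We write $m=\PP(\sigma(0)=1)$. In the market formed by the first $N$ agents, with states $\sigma_i^N$, the best bid and the best ask are
$$\beta_N(t)=\max\{\bid_i(t):\sigma^N_i(t)=0\},\qquad \alpha_N(t)=\min\{\ask_i(t):\sigma^N_i(t)=1\}.$$
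When they meet, the two agents concerned trade and exchange states. States are taken right-continuous. The number $n_N$ of vendors is constant in time. We denote by $p_N(t)$ any measurable choice of a point of $[\beta_N(t),\alpha_N(t)]$.

\medskip

\noindent{\bf The limit system.} Let $u_\theta(t)$ and $v_\theta(t)$ be the distributions of the valuations of buyers and vendors of type $\theta$. The equations are
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_tu_\theta-\cL_\theta^*u_\theta=\lambda^V_\theta\,\delta_{x^-_\theta(p(t))}-\lambda^B_\theta\,\delta_{x^+_\theta(p(t))},
&&u_\theta=0\ \text{ for }x>x^+_\theta(p(t)),\\
&\partial_tv_\theta-\cL_\theta^*v_\theta=\lambda^B_\theta\,\delta_{x^+_\theta(p(t))}-\lambda^V_\theta\,\delta_{x^-_\theta(p(t))},
&&v_\theta=0\ \text{ for }x<x^-_\theta(p(t)),\\
&\textstyle\int v_\theta(t)(\Omega)\,\varrho(d\theta)=m .
\end{aligned}\right.
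\end{equation}
The last line says that total purchases equal total sales. The initial data are the laws of $X(0)$ on $\{\sigma(0)=0\}$ and on $\{\sigma(0)=1\}$, given $\theta$.

A \emph{solution} on $[0,T)$ consists of a continuous function $p:[0,T)\to\cP$ with $p(0)=p_I$, weakly continuous nonnegative measures $u_\theta(t),v_\theta(t)$, and nonnegative measures $\lambda^B_\theta,\lambda^V_\theta$ in time, finite on each $(0,t]$. The equations must hold for $\varrho$-almost every $\theta$, against all test functions $\psi\in C^{2,1}_b$ with $\psi_x=0$ on $\partial\Omega$.

System \eqref{LL}, with total mass one, is the case of a single type with
$$\mu=0,\qquad b(x)=x-\tfrac a2,\qquad s(x)=x+\tfrac a2,$$
where $u(x,t)=f_B(x-\frac a2,t)$ and $v(x,t)=f_V(x+\frac a2,t)$. The problem on $[-A,B]$ corresponds to $\Omega=[-A+\frac a2,B-\frac a2]$, and then $\cP=(-A+a,B-a)$.

For a continuous function $q$ we define the \emph{relay} $\sigma[q]$ as follows. Among the times in $[0,t]$ at which $\bid\ge q$ or $\ask\le q$, look at the last one. Set $\sigma[q](t)=1$ if $\bid\ge q$ at that time, and $\sigma[q](t)=0$ if $\ask\le q$. If there is no such time, set $\sigma[q](t)=\sigma(0)$. The following lemma is proved in the Appendix.

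\begin{lemma}\label{lemma-equivalence}
A continuous function $p:[0,T)\to\cP$ with $p(0)=p_I$ is the price of a solution of \eqref{system} if and only if
\begin{equation}\label{clearing}
\PP(\sigma[p](t)=1)=m\qquad\text{for all }t\in[0,T).
\end{equation}
In that case the solution is determined by $p$, and $u_\theta(t)$, $v_\theta(t)$ are the laws of $X(t)$ on $\{\sigma[p](t)=0\}$ and on $\{\sigma[p](t)=1\}$, given $\theta$.
\end{lemma}

Our first theorem gives well-posedness and the microscopic derivation.

\begin{thm}\label{thm-limit}
Assume \eqref{coeff} and \eqref{initial}.
\begin{enumerate}
\item System \eqref{system} has a unique maximal solution, defined on $[0,T^*)$ with $T^*>0$. If $\Omega=\mR$, then $T^*=\infty$. If $T^*<\infty$, then $p(t)$ accumulates at an endpoint of $\cP$ as $t\uparrow T^*$.
\item For every $T<T^*$,
$$\lim_{N\to\infty}\ \sup_{t\le T}\big(|\beta_N(t)-p(t)|+|\alpha_N(t)-p(t)|\big)=0\qquad\text{almost surely},$$
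and
$$\lim_{N\to\infty}\ \sup_{t\le T}\PP\big(\sigma^N_1(t)\ne\sigma_1[p](t)\big)=0 .$$
\end{enumerate}
\end{thm}

The processes $(\theta_i,X_i,\sigma_i[p])$ are i.i.d., so the last statement is propagation of chaos. In particular the empirical distributions of buyers and vendors converge to the solution of \eqref{system}.

For the long time behavior we assume that each $\cL_\theta$ has an invariant probability density $\pi_\theta$ on $\Omega$, and that
\begin{equation}\label{ergodic}
\big\|\mathrm{Law}(\theta,X(t))-\varrho(d\theta)\,\pi_\theta(x)dx\big\|_{TV}\le C_0e^{-c_0t}.
\end{equation}
This concerns a single agent and does not involve the market. By Harris' theorem, it always holds when $\Omega$ is compact. It holds on the line if $\mu_\theta(x)\operatorname{sgn}x\le-1/K$ for $|x|\ge K$ and $X(0)$ has an exponential moment.

In Section \ref{sec-stationary} we define an explicit, strictly decreasing demand curve $M:\cP\to(0,1)$. We call $m$ \emph{admissible} if $m=M(p_\infty)$ for some $p_\infty\in\cP$. On the line every $m\in(0,1)$ is admissible. We write $\sigma^y$ for the relay at the constant price $y$, with the value $0$ before the first exit from the band.

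\begin{thm}\label{thm-stability}
Assume \eqref{coeff} and \eqref{ergodic}, and let $m$ be admissible. Let the pairs $(\theta_i,X_i(0))$ be i.i.d. In place of \eqref{initial}, allow the initial states to be any functions of the initial data with $\beta_N(0)<\alpha_N(0)$. Then there are $C,c>0$, independent of $N$ and of the initial states, such that for all $t\ge0$ and $N\ge2$,
$$\EE\min\{|p_N(t)-p_\infty|^2,1\}+\frac1N\sum_{i=1}^N\PP\big(\sigma^N_i(t)\ne\sigma_i^{p_\infty}(t)\big)\le C\big(e^{-ct}+\eps_N\big),$$
where
$$\eps_N=\Big(\frac{\log N}N\Big)^{1/6}+\EE\Big|\frac{n_N}N-m\Big| .$$
\end{thm}

\begin{cor}\label{cor-uniform}
Assume \eqref{coeff}, \eqref{initial} and \eqref{ergodic}. If $\Omega$ is compact, assume also that $m$ is admissible and $T^*=\infty$. Then the solution of \eqref{system} satisfies
$$|p(t)-p_\infty|+\int\big(\|u_\theta(t)-u_\theta^\infty\|_{TV}+\|v_\theta(t)-v_\theta^\infty\|_{TV}\big)\varrho(d\theta)\le Ce^{-ct},$$
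where $u^\infty_\theta,v^\infty_\theta$ is the stationary state \eqref{equilibrium} at the price $p_\infty$. Moreover the mean-field limit is uniform in time:
$$\lim_{N\to\infty}\ \sup_{t\ge0}\Big(\EE\min\{|p_N(t)-p(t)|,1\}+\PP\big(\sigma^N_1(t)\ne\sigma_1[p](t)\big)\Big)=0 .$$
\end{cor}

The paper is organized as follows. Section \ref{sec-stationary} describes the equilibria. Section \ref{sec-comparison} contains the comparison principle and the proof of uniqueness. Theorem \ref{thm-limit} is proved in Section \ref{sec-limit}, and Theorem \ref{thm-stability} and its corollary in Section \ref{sec-stability}. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{The stationary state}\label{sec-stationary}

Suppose that the invariant densities exist. Then $\pi_\theta'=\mu_\theta\pi_\theta$, so $\log\pi_\theta$ is $K$-Lipschitz. For $y\in\cP$, let $H_{\theta,y}(x)$ be the probability that the valuation, started at $x$, reaches $[x^+_\theta(y),\infty)$ before $(-\infty,x^-_\theta(y)]$. It equals $0$ below the band and $1$ above it. Inside the band,
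$$H_{\theta,y}(x)=\lambda_\theta(y)\int_{x^-_\theta(y)}^x\frac{dz}{\pi_\theta(z)},\qquad
\lambda_\theta(y)=\Big(\int_{U_\theta(y)}\frac{dz}{\pi_\theta(z)}\Big)^{-1}.$$
Direct substitution shows that
\begin{equation}\label{equilibrium}
u_\theta=(1-H_{\theta,y})\pi_\theta,\qquad v_\theta=H_{\theta,y}\pi_\theta,\qquad \lambda_\theta^B=\lambda_\theta^V=\lambda_\theta(y)\,dt,\qquad p\equiv y
\end{equation}
is a stationary solution of \eqref{system}. Its mass of vendors is
$$M(y)=\iint H_{\theta,y}(x)\,\pi_\theta(x)\,dx\,\varrho(d\theta).$$

\begin{lemma}\label{lemma-stationary}
\begin{enumerate}
\item $M$ is Lipschitz and strictly decreasing. If $\Omega=\mR$, its range is $(0,1)$.
\item Let $X$ be stationary and defined for all real times. Then the relay at the constant price $y$ is stationary, and its one-time law is given by \eqref{equilibrium}.
\item In this stationary state there is $c=c(y)>0$ such that, for $0<\eps\le1$, the buyers with bid in $(y-\eps,y)$ have mass at least $c\eps^2$. The same holds for the vendors with ask in $(y,y+\eps)$.
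\end{enumerate}
\end{lemma}

\pf Since $\log\pi_\theta$ is $K$-Lipschitz, $\partial_xH_{\theta,y}$ lies between two positive constants in the band. For the same reason $H_{\theta,y}$ is Lipschitz in $y$, uniformly in $\theta$ and $x$. It is nonincreasing in $y$, and strictly decreasing for $x$ in the band. On the line it tends to $1$ and $0$ as $y\to-\infty$ and $y\to+\infty$. This gives (1).

The state of the relay records through which end the valuation last entered the band. A stationary one-dimensional diffusion is reversible, so given $\theta$ and $X(t)=x$ this state is $1$ with probability $H_{\theta,y}(x)$. This gives (2).

For (3), integrate $(1-H_{\theta,y}(x))\pi_\theta(x)\ge c\,(x^+_\theta-x)\,\pi_\theta(x_\theta^+)$ over $(x^+_\theta-\eps K^{-2},x^+_\theta)$ and then over $\theta$. Vendors are treated in the same way. \qed

\section{Comparison of markets}\label{sec-comparison}

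For a time interval $I$ and $\kappa>0$, let $\nu(I,\kappa)$ be the largest number of non-overlapping subintervals of $I$ on each of which $\bid$ or $\ask$ oscillates by at least $\kappa$.

\begin{lemma}\label{lemma-count}
There is $C=C(K)$ such that, if $\kappa\le1$ and $|I|\le\kappa^2/C$, then
$$\EE\,\nu(I,\kappa)^2\le Ce^{-\kappa^2/(C|I|)} .$$
The bound holds conditionally on the type and on the past before $I$.
\end{lemma}

\pf On each of the subintervals, $X$ oscillates by at least $\kappa/K$. The drift is bounded and reflection does not increase oscillations. So, from any starting point, such an oscillation occurs within time $|I|$ with probability at most $\vartheta=2e^{-\kappa^2/(C|I|)}$. The strong Markov property gives $\PP(\nu\ge n)\le\vartheta^n$. \qed

\medskip

Between two consecutive switches of a relay $\sigma[q]$, the quantity $\bid-q$ changes by at least $1/K$. Hence the number of switches in a bounded time interval has a finite second moment. For constant $q$, the bound depends only on $K$ and on the length of the interval, whatever the starting state.

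Let $q$ be any function of time, not necessarily continuous. We say that a right-continuous state $\sigma$ with locally finitely many jumps \emph{follows} $q$ if:
\begin{itemize}
\item $\bid(t)<q(t)$ whenever $\sigma(t)=0$, and $\ask(t)>q(t)$ whenever $\sigma(t)=1$;
\item $\sigma$ jumps up only when $\bid=q$, and down only when $\ask=q$.
\end{itemize}
The relay $\sigma[q]$ follows $q$. The rest of the paper depends on the next observation.

\begin{lemma}\label{lemma-key}
Let $\sigma$ and $\sigma'$ be two states of the same agent, following $q$ and $q'$. If $(\sigma-\sigma')^+$ jumps up at time $t$, then $q(t)<q'(t)$.
\end{lemma}

\pf We have $\sigma(t)=1$ and $\sigma'(t)=0$. Either $\sigma$ has jumped up, and then $q(t)=\bid(t)<q'(t)$, or $\sigma'$ has jumped down, and then $q'(t)=\ask(t)>q(t)$. \qed

\begin{lemma}\label{lemma-market}
The finite market is almost surely well defined for all times, and has the following properties.
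\begin{enumerate}
\item Let $q(t)$ be the price of the trade at trading times, and any point of $(\beta_N(t),\alpha_N(t))$ at other times. Then every $\sigma_i^N$ follows $q$.
\item If all bids and asks oscillate by at most $\omega<1/K$ on $[r,t]$, then
$$\beta_N\le\beta_N(r)+\omega\quad\text{and}\quad\alpha_N\ge\alpha_N(r)-\omega\qquad\text{on }[r,t].$$
\end{enumerate}
\end{lemma}

\pf Three agents have the same quote only if their valuations lie on one of finitely many Lipschitz curves in $\mR^3$. Such curves are polar for Brownian motion, and hence, by folding and Girsanov's theorem, for the valuations. So each trade involves exactly two agents. Right after a trade at price $P$ we have $\beta_N<P<\alpha_N$.

At a trade, a unit of the good passes to an agent whose bid is higher by at least $1/K$. Near a given time $\tau$ all bids are almost constant, so each unit can be traded only finitely often there. Thus trades do not accumulate, and (1) is clear.

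For (2), let $\beta^*$ be the supremum of $\beta_N$ on $[r,t]$. A buyer has either been a buyer since time $r$, or has sold since then at a price at most $\beta^*$. Hence
$$\beta^*\le\max\{\beta_N(r)+\omega,\ \beta^*-K^{-1}+\omega\},$$
which gives the first bound. The second is symmetric. \qed

\begin{prop}\label{prop-unique}
Let $p$ and $p'$ satisfy \eqref{clearing} on $[0,T)$, with the same valuations but possibly different initial states and masses. Then $\PP(\sigma[p](t)\ne\sigma[p'](t))$ is nonincreasing in $t$. If the initial states agree, then $p=p'$.
\end{prop}

\pf Put $D^\pm(t)=\EE(\sigma[p](t)-\sigma[p'](t))^\pm$. These functions have locally bounded variation, because the number of switches is integrable. By \eqref{clearing} their difference is constant, so $dD^+=dD^-$ as signed measures.

By Lemma \ref{lemma-key}, $dD^+\le0$ on the set $\{p\ge p'\}$ and $dD^-\le0$ on the set $\{p\le p'\}$. The two sets cover $[0,T)$, so $D^+$ and $D^-$ are nonincreasing.

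If the initial states agree, then $D^\pm\equiv0$. Suppose that $p(t)<p'(t)$ for some $t>0$. The prices take values in $\cP$, so with positive probability
$$\ask(t/2)<p'(t/2),\qquad \bid<p'\ \text{ on }[t/2,t],\qquad \bid(t)>p(t).$$
On this event $\sigma[p](t)=1$ and $\sigma[p'](t)=0$, a contradiction. \qed

\section{The mean-field limit}\label{sec-limit}

Lemma \ref{lemma-market} gives the price the modulus of continuity of the fastest agent, and this degenerates as $N\to\infty$. To obtain a continuous limit, we use that each purchase needs a sale at the same time and price. A fast fall of the price would force too many purchases compared with the number of vendors who can come down to supply them.

\subsection{Estimates for one agent}

\begin{lemma}\label{lemma-paths}
\begin{enumerate}
\item Let $0<r<t$ and let $q:[r,t]\to\cP$ be continuous. Then the events $\max_{[r,t]}(\bid-q)=0$ and $\min_{[r,t]}(\ask-q)=0$ have probability zero.
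\item Let $0<\eps<1/K$ and $[y-3\eps,y+3\eps]\subset\cP$. Suppose that the agent starts with $\bid\in(y-3\eps,y-2\eps)$. For all sufficiently small $h$, uniformly in the type and the starting point,
$$\PP\big(\bid<y+3\eps\text{ on }[0,h],\ \ \bid>y+\eps\text{ on }[h/4,h]\big)\ge e^{-C\eps^2/h},$$
where $C$ depends only on $K$.
\end{enumerate}
\end{lemma}

\pf For (1), condition on $\theta$ and put $\gamma=x^+_\theta(q)$. On the line, Girsanov's theorem allows us to take $X$ Brownian. Then $\max_{[r,t]}(X-\gamma)$ is the sum of $X(r)$ and an independent variable, so it has no atom. On an interval, $\gamma$ stays away from $\partial\Omega$. The event is then covered by countably many events of the same kind, on subintervals near which there is no reflection. The ask is treated in the same way.

For (2), let $\gamma$ move linearly from $X(0)$ to $x_\theta^+(y+2\eps)$ in time $h/4$ and then stay there. It is enough that $|X-\gamma|<\eps/K$ on $[0,h]$. This tube lies inside $\Omega$, so we may ignore the reflection. Consider the law under which $(X-\gamma)/\sqrt2$ is a Brownian motion. For small $h$ it gives the tube probability at least $1/2$. Its entropy relative to the true law is at most $C(\eps^2/h+h)$. The entropy inequality gives the bound. \qed

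\subsection{Continuity of the limit price}

Almost surely, the following two statements hold:
\begin{itemize}
\item the empirical measures of $(\bid_i,\ask_i,\sigma_i(0))$ converge weakly to the law of one agent, on the space $C([0,\infty);\mR^2)\times\{0,1\}$;
\item $\frac1N\sum_i\nu_i(I,\kappa)\to\EE\,\nu(I,\kappa)$ for all rational $\kappa$ and all $I$ with rational endpoints.
\end{itemize}
We fix such a realization. Probabilities below refer to the law of one agent. By weak convergence, the fraction of agents in an open set $\mathcal A$ of paths has lower limit at least $\PP(\mathcal A)$.

Given $T$, choose $L$ such that both $|\bid|$ and $|\ask|$ stay below $L$ on $[0,T]$ with probability larger than $\max\{m,1-m\}$. For large $N$, the agents with this property always include a buyer and a vendor. So $-L<\beta_N<\alpha_N<L$ on $[0,T]$.

Every subsequence therefore has a further subsequence along which the closures of the sets
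$$\{(t,x):\beta_N(t)\le x\le\alpha_N(t)\}$$
converge, in the sense of Kuratowski, to a closed set $\Gamma$. We work along such a subsequence. The sections $\Gamma_t$ are nonempty and locally uniformly bounded. Each point of $\Gamma$ is a limit of points of the sets above, and a compact set disjoint from $\Gamma$ is disjoint from them for large $N$.

\begin{lemma}\label{lemma-oscillation}
Let $t>0$, and put
$$y=\liminf_{r\uparrow t}\min\Gamma_r,\qquad y'=\limsup_{r\uparrow t}\max\Gamma_r.$$
If $y,y'\in\cP$, then $y=y'$.
\end{lemma}

\pf Suppose that $y<y'$. Take a rational $g$ with $0<g<\min\{y'-y,1/K\}$ and $[y-g,y+g]\subset\cP$. Put $\eps=\eta g$, where $\eta\le1/8$ will depend only on $K$. Fix $t_0\in(0,t)$ such that $\min\Gamma_r>y-\eps$ for $t_0\le r<t$.

There are times $t_1<t_2<t$, arbitrarily close to $t$, with $\max\Gamma_{t_1}>y+g$ and $\min\Gamma_{t_2}<y+\eps$. Put $h=t_2-t_1$. We can find $r_N\to t_1$ and $r_N'\to t_2$ such that, for large $N$,
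$$\alpha_N(r_N)>y+g,\qquad \beta_N(r_N')<y+\eps,\qquad \beta_N>y-\eps\ \text{ on }[t_0,r_N'].$$
We count in two ways the trades that take place during $(r_N,r_N']$ at prices below $y+3\eps$.

\emph{Purchases.} Let $\mathcal A$ be the open set of paths such that
$$\ask(t_0)<y-\eps,\qquad \bid<y-\eps\ \text{ on }[t_0,t_1+\tfrac h2],$$
$$\bid<y+3\eps\ \text{ on }[t_1+\tfrac h2,t_2+\tfrac h2],\qquad \bid>y+\eps\ \text{ on }[t_2-\tfrac h4,t_2+\tfrac h2].$$
An agent in $\mathcal A$ is a buyer at time $t_0$ and remains one until $t_1+h/2$. She cannot be a buyer at time $r_N'$. So she takes part in one of the trades that we are counting.

With a positive probability $c$, independent of $t_1$ and $t_2$, we have $\ask(t_0)<y-\eps$, $\bid<y-\eps$ on $[t_0,t]$, and $y-3\eps<\bid<y-2\eps$ on $[(t_0+t)/2,t]$. The Markov property at time $t_1+h/2$ and Lemma \ref{lemma-paths}(2) then give $\PP(\mathcal A)\ge ce^{-C\eps^2/h}$.

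\emph{Sales.} The vendor in such a trade has held the good either since $r_N$, when her ask was above $y+g$, or since a later purchase, when her ask was at least $y-\eps+1/K$. In both cases her ask has fallen by at least $g-4\eps\ge g/2$ while she held the good. Different sales by one agent give non-overlapping periods. So the number of trades is at most $\sum_i\nu_i(I,g/2)$, where $I$ is a neighborhood of $[t_1,t_2]$ with rational endpoints and length at most $2h$.

Divide by $N$ and let $N\to\infty$. By Lemma \ref{lemma-count},
$$ce^{-C\eta^2g^2/h}\le Ce^{-g^2/(Ch)},$$
with $C=C(K)$. If $\eta$ is small, this fails as $h\to0$. \qed

\begin{lemma}\label{lemma-jump}
Suppose that either $t=0$ and $y_0=p_I$, or that $t>0$ and $\Gamma_r$ shrinks to a point $y_0\in\cP$ as $r\uparrow t$. Then $\Gamma_t=\{y_0\}$.
\end{lemma}

\pf By symmetry it is enough to exclude $\min\Gamma_t<y_0$. In that case choose rational numbers $y<y_1<y_2<y_3<y_0$ in $\cP$, with
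$$y>\max\{\min\Gamma_t,\ y_0-1/K\}.$$
If $t=0$, use \eqref{initial} to choose them so that a positive fraction of the initial buyers bid in $(y_1,y_2)$.

Let $h$ be small and $r=\max\{t-h,0\}$. For large $N$ we have $\alpha_N(r)>y_3$. Also, a fraction at least $c$ of the agents are buyers at time $r$ and keep their bid in $(y_1,y_2)$ throughout $[r,t+h]$, with $c>0$ independent of $h$. For $t=0$ this follows from the continuity of the paths. For $t>0$, fix $t_0\in(0,t)$ such that $\Gamma$ lies above $y_3$ on $[t_0,t)$, and use the open set of paths with
$$\ask(t_0)<y_3,\qquad \bid<y_2\ \text{ on }[t_0,t+1],\qquad \bid>y_1\ \text{ on }[(t_0+t)/2,t+1].$$

Let $\tau_N$ be the first time after $r$ at which $\beta_N\le y$. For large $N$ we have $\tau_N<t+h$. All the buyers just described must purchase during $(r,\tau_N]$, at prices below $y_2$. Every trade in this period has price at least $y$, so it creates a vendor whose ask is at least $y+1/K>y_3$. Hence each sale below $y_2$ requires a fall of an ask by at least $y_3-y_2$.

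As before, $c\le\EE\,\nu(I,y_3-y_2)$ for an interval $I$ of length at most $3h$. This is false for small $h$. \qed

\subsection{Proof of Theorem \ref{thm-limit}}

Let $T_\Gamma=\inf\{t:\Gamma_t\not\subset\cP\}$. Since $\Gamma$ is closed and locally bounded, the infimum is attained if it is finite. By Lemma \ref{lemma-jump}, $\Gamma_0=\{p_I\}$, so $T_\Gamma>0$. On the line $T_\Gamma=\infty$.

By Lemmas \ref{lemma-oscillation} and \ref{lemma-jump}, $\Gamma_t$ is a single point $p(t)$ for every $t<T_\Gamma$. The function $p$ has a closed and locally bounded graph, so it is continuous. Along our subsequence, $\beta_N$ and $\alpha_N$ converge to $p$ locally uniformly on $[0,T_\Gamma)$. If $T_\Gamma<\infty$, the same two lemmas show that $p$ accumulates at an endpoint of $\cP$, since otherwise $\Gamma_{T_\Gamma}\subset\cP$.

We now check \eqref{clearing}. For $t<T_\Gamma$ and $\eps>0$, let $G^1_\eps(t)$ be the open set of paths that satisfy one of the following conditions:
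\begin{itemize}
\item $\sigma(0)=1$, and $\ask>p+\eps$ on $[0,t]$;
\item for some $r\in[0,t]$, we have $\bid(r)>p(r)+\eps$ and $\ask>p+\eps$ on $[r,t]$.
\end{itemize}
Define $G^0_\eps(t)$ symmetrically. On $G^j_\eps(t)$, every state that starts from $\sigma(0)$ and follows a function $\eps$-close to $p$ on $[0,t]$ has the value $j$ at time $t$.

As $\eps\downarrow0$, the set $G^1_\eps(t)$ increases to $\{\sigma[p](t)=1\}$, up to a null set. Indeed, suppose that $\sigma[p](t)=1$. If the relay has never switched, the first condition holds for small $\eps$. Otherwise its last switch was a purchase. Then, for some rational $r\in(0,t)$, we have $\ask>p$ on $[r,t]$ and $\max_{[r,t]}(\bid-p)\ge0$. By Lemma \ref{lemma-paths}(1) this maximum is almost surely positive, so the second condition holds for small $\eps$. The same argument applies to $G^0_\eps(t)$.

By Lemma \ref{lemma-market}(1), for large $N$ every agent in $G^j_\eps(t)$ has state $j$ in the finite market. Since $n_N/N\to m$, we get $\PP(G^1_\eps(t))\le m$ and $\PP(G^0_\eps(t))\le1-m$. Letting $\eps\downarrow0$ gives \eqref{clearing}.

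Thus $p$ is the price of a solution, and it cannot be extended beyond $T_\Gamma$. By Proposition \ref{prop-unique}, neither $p$ nor $T^*=T_\Gamma$ depends on the realization or on the subsequence. This proves (1) and the almost sure convergence in (2).

Finally, for $t\le T<T^*$,
$$\PP\big(\sigma_1^N(t)\ne\sigma_1[p](t)\big)\le1-\PP\big(G^0_\eps(t)\cup G^1_\eps(t)\big)+\PP\Big(\sup_{[0,T]}\big(|\beta_N-p|+|\alpha_N-p|\big)>\eps\Big).$$
The function $t\mapsto\PP(G^0_\eps(t)\cup G^1_\eps(t))$ is lower semicontinuous and increases to $1$ as $\eps\downarrow0$. By Dini's theorem the convergence is uniform on $[0,T]$. \qed

\section{Stability of the equilibrium}\label{sec-stability}

We compare the finite market with independent relays at a constant price. Two difficulties arise. The relays conserve the good only on average, and the market price may cross the constant price very often. Also, Lemma \ref{lemma-key} shows that the discrepancy does not grow, but not that it decays. We deal with the first point by choosing the constant price at random. For the second we use that an agent who leaves the band at the right moment removes a discrepancy that is not replaced.

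\subsection{A family of reference markets}

We may assume that $N$ is large. Put
$$\delta=\Big(\frac{\log N}N\Big)^{1/6},\qquad h=\frac1{\lceil N\delta^2\rceil},\qquad\omega=C_1\delta^2,$$
where $C_1$ is a large constant. Then $(Nh)^{-1/2}\le C\delta$ and $\omega^2/h\ge C_1^2\log N$.

Let $y$ be uniformly distributed on $[p_\infty-\delta,p_\infty+\delta]\subset\cP$, independently of the market, and include it in the filtration $\mathcal F_t$ from time $0$. We drop the superscript $N$ from the states and define
$$\chi_i^\pm=(\sigma_i-\sigma_i^y)^\pm,\qquad\Delta^\pm=\frac1N\sum_i\chi_i^\pm,\qquad\Delta=\Delta^++\Delta^-,\qquad\bar M=\frac1N\sum_i\sigma_i^y .$$
Note that
\begin{equation}\label{difference}
\Delta^+-\Delta^-=\frac{n_N}N-\bar M .
\end{equation}

Fix a time window $[t,t+5]$. We write $R$ for any nonnegative random variable with
$$\EE R\le C(e^{-ct}+\eps_N).$$
It may change from line to line.

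The band has bounded length, so the valuation leaves it within time $t/2$, except with probability $Ce^{-ct}$. By \eqref{ergodic} at time $t/2$, the law of $(\theta,X(t),\sigma^y(t))$ given $y$ is therefore within $Ce^{-ct}$ of the stationary law \eqref{equilibrium}, in total variation. Given $y$, the relays are i.i.d., and $|M(y)-m|\le C\delta$. Hence
\begin{equation}\label{mass-error}
\int_t^{t+5}|\Delta^+-\Delta^-|\,dr\le R .
\end{equation}

Divide the window into cells $I_k=(t_k,t_{k+1}]$ of length $h$. Let $J_k$ be the number of switches of $\sigma^y$ in $I_k$, and let $\xi_k$ be its net change there. Let $\bar J_k$ and $\bar\xi_k$ be the averages of these quantities over the agents.

From any state at time $t$ we have $\EE(\sum_kJ_k)^2\le C$. In the stationary state, $\EE\xi_k=0$ and $\EE J_k\le Ch$. So, given $y$,
$$\sum_k|\EE\xi_k|+\sum_k(\EE J_k-Ch)^+\le Ce^{-ct}.$$
By independence and the Cauchy--Schwarz inequality, the deviations of $\bar\xi_k$ and $\bar J_k$ from their conditional means have total expectation at most
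$$2\sum_k\Big(\frac{\EE J_k^2}N\Big)^{1/2}\le\frac C{\sqrt{Nh}}\le C\delta .$$
Therefore
\begin{equation}\label{flux-error}
\sum_k|\bar\xi_k|+\sum_k(\bar J_k-Ch)^+\le R .
\end{equation}

If $C_1$ is large, Lemma \ref{lemma-count} shows that, with probability at least $1-1/N$, no bid or ask oscillates by more than $\omega$ on any cell. On this event, call $I_k$ \emph{high} if $\alpha_N(t_k)>y+\omega$, and \emph{low} if $\alpha_N(t_k)<y-\omega$. Call the remaining cells \emph{neutral}. Off this event, call all cells neutral.

Since $y$ is independent of the market, a given cell is neutral with probability at most $\omega/\delta+1/N\le C\delta$. Hence
\begin{equation}\label{neutral}
\text{the total length of the neutral cells is at most }R .
\end{equation}
By Lemma \ref{lemma-market}(2), $\alpha_N$ is bounded away from $y$ from above on a high cell, and $\beta_N$ is bounded away from $y$ from below on a low cell. So we may choose the function $q$ of Lemma \ref{lemma-market}(1) with
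$$q>y\ \text{ on high cells},\qquad q<y\ \text{ on low cells}.$$
This choice is only used in pathwise inequalities, and it need not be adapted.

\subsection{The balance of discrepancies}

Call a downward jump of $\chi_i^+$ \emph{effective} if it occurs when $q\ge y$. Call a downward jump of $\chi_i^-$ effective if it occurs when $q\le y$. Let $\cD$ be the number of effective jumps in $(t,t+5]$, divided by $N$.

\begin{lemma}\label{lemma-balance}
We have $\Delta(t+5)+\cD\le\Delta(t)+R$. Moreover $\Delta(t+5)\le\Delta(r)+R$ for all $r\in[t,t+5]$, with the same $R$.
\end{lemma}

\pf Write $[\,\cdot\,]$ for the jump at a given time, and let $e$ be the contribution of that time to $\cD$. We apply Lemma \ref{lemma-key} and \eqref{difference}.

If $q>y$, no $\chi_i^+$ jumps up, so $[\Delta]=2[\Delta^+]+[\bar M]=-2e+[\bar M]$. If $q<y$, then in the same way $[\Delta]=-2e-[\bar M]$. If $q=y$, no $\chi_i^\pm$ jumps up, and $[\Delta]=-e$. In every case
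$$[\Delta]\le-e+\operatorname{sgn}(q-y)\,[\bar M].$$
On a high or low cell the sign is constant, so the last term adds up to at most $|\bar\xi_k|$. On a neutral cell, or on a part of any cell, it adds up to at most $\bar J_k$. Both statements thus hold with the error
$$\sum_k|\bar\xi_k|+\sum_{k\text{ neutral}}\bar J_k+\max_k\bar J_k .$$
By \eqref{flux-error} and \eqref{neutral}, this is of the form $R$. \qed

\subsection{Dissipation}

\begin{lemma}\label{lemma-dissipation}
We have $\Delta(t+5)\le C\cD+R$.
\end{lemma}

\pf Let $U_i=U_{\theta_i}(y)=(x_i^-,x_i^+)$. We use two facts.

\begin{itemize}
\item[(a)] A downward jump of $\chi_i^+$ while $X_i\in U_i$ is effective. Indeed, $\sigma_i^y$ does not switch inside the band, so the jump is a sale in the market, at the price $q=\ask_i>y$.
\item[(b)] If $\chi_i^+=1$ at a time when $q\ge y$, then $X_i\in U_i$. Indeed, $\bid_i<y\le q<\ask_i$.
\end{itemize}
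The symmetric statements hold for $\chi_i^-$. Define
$$\phi_i(x)=\exp\Big(-\frac12\int_{x_i^-}^x\mu_{\theta_i}\Big)\sin\frac{\pi(x-x_i^-)}{|U_i|}\qquad\text{for }x\in U_i,$$
and $\phi_i=0$ elsewhere. Put
$$\Phi^\pm=\frac1N\sum_i\chi_i^\pm\,\phi_i(X_i),\qquad V^\pm=\frac1N\sum_i\chi_i^\pm\,\mathbf 1_{\{X_i\in U_i\}} .$$
The quantity $\Phi^\pm$ gives little weight to discrepancies near the ends of the band. In Steps 1 and 2, $t'$ denotes either $t+1$ or $t+3$.

\medskip

\emph{Step 1: the discrepancies cannot stay near the ends of the band.} We claim that
\begin{equation}\label{bulk}
\int_t^{t'}V^\pm\,dr\le C\Phi^\pm(t')+C\cD+R .
\end{equation}
Almost everywhere in $U_i$, writing $\cL=\cL_{\theta_i}$ and $\mu=\mu_{\theta_i}$,
$$\cL\phi_i=-\Big(\frac{\pi^2}{|U_i|^2}+\frac{\mu'}2+\frac{\mu^2}4\Big)\phi_i\ge-\kappa\phi_i,\qquad
\cL(\phi_i^2)=2\phi_i\cL\phi_i+2(\phi_i')^2\ge c-C\phi_i .$$
Here $\kappa$, $c$ and $C$ depend only on $K$.

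Apply the It\^o--Tanaka formula to $e^{\kappa(r-t)}\Phi^+(r)$. The drift is nonnegative. So are the local time terms at the ends of the bands, where $\phi_i$ has convex corners, and the contributions of the upward jumps of $\chi_i^+$. By (a), the downward jumps contribute at least $-C\cD$. The martingale part has quadratic variation at most $C/N$, so its supremum is of the form $R$. Hence
$$\Phi^+(r)\le C\Phi^+(t')+C\cD+R\qquad\text{for all }r\in[t,t'].$$
The same argument for $\frac1N\sum_i\chi_i^+\phi_i^2(X_i)$, together with $\phi_i^2\le C\phi_i$, gives
$$c\int_t^{t'}V^+\,dr\le C\Phi^+(t')+C\int_t^{t'}\Phi^+\,dr+C\cD+R .$$
These two bounds prove \eqref{bulk} for the sign $+$. The sign $-$ is symmetric.

\medskip

\emph{Step 2: exits from the band.} Let $\ell^+$ and $\ell^-$ be the total lengths of the high and of the low cells in $[t'+1,t+5]$. We claim that
\begin{equation}\label{exits}
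\ell^\pm\,\Phi^\pm(t')\le C\cD+R .
\end{equation}
For an agent with $X_i(t')\in U_i$, let $\tau_i$ be her first exit time from $U_i$ after $t'$. For every cell $I_k\subset[t'+1,t+5]$,
\begin{equation}\label{hopf}
\PP(\tau_i\in I_k\mid\mathcal F_{t'})\ge c\,h\,\phi_i(X_i(t')).
\end{equation}
To see this, note that the Girsanov density up to time $\tau_i$ is
$$\exp\Big(\frac12\int_{X(t')}^{X(\tau_i)}\mu\,dx-\int_{t'}^{\tau_i}\Big(\frac{\mu'}2+\frac{\mu^2}4\Big)dr\Big).$$
It is bounded below on $\{\tau_i\le t+5\}$, so we may take $\mu=0$. The density of the exit time is then a positive solution of the heat equation in the starting point, and it vanishes at the ends of the band. Hopf's lemma gives \eqref{hopf}, uniformly for times in $[1,4]$ and lengths in $[K^{-2},K^2]$.

Let $Y_k$ be the fraction of agents with $\chi_i^+(t')=1$, $X_i(t')\in U_i$ and $\tau_i\in I_k$. By \eqref{hopf}, $\EE(Y_k\mid\mathcal F_{t'})\ge ch\,\Phi^+(t')$ for the cells in $[t'+1,t+5]$. The exit times are conditionally independent and $\sum_kY_k\le1$, so
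$$\EE\sum_k\big|Y_k-\EE(Y_k\mid\mathcal F_{t'})\big|\le\frac C{\sqrt{Nh}}\le C\delta .$$
This bounds the deviation of the sum over any set of cells, even a random one.

Suppose that agent $i$ is counted in $Y_k$ and that $I_k$ is high. At time $\tau_i$ she is outside the open band and $q>y$, so $\chi_i^+(\tau_i)=0$ by (b). Thus $\chi_i^+$ has jumped down in $(t',\tau_i]$. If the jump occurs before $\tau_i$, it is effective by (a). If it occurs at $\tau_i$, it is effective because $q>y$. Therefore
$$\cD\ge\sum_{k\text{ high}}Y_k\ge c\,\ell^+\Phi^+(t')-R .$$
The low cells are treated in the same way, and \eqref{exits} follows.

\medskip

\emph{Step 3: conclusion.} If the neutral cells have total length more than $1/3$, the lemma follows from \eqref{neutral}, because $\Delta\le1$. Otherwise, in each of the three intervals
$$[t,t+1],\qquad[t+2,t+3],\qquad[t+4,t+5],$$
either the high cells or the low cells have total length at least $1/3$. Two of these intervals are of the same kind, say high. Let $t'$ be the right endpoint of the earlier one, and let $E$ be the union of its high cells.

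The later interval gives $\ell^+\ge1/3$. By (b), $V^+=\Delta^+$ on $E$. So \eqref{bulk} and \eqref{exits} give
$$\int_E\Delta^+\,dr\le C\cD+R .$$
On the other hand, \eqref{mass-error} and the second part of Lemma \ref{lemma-balance} give
$$2\int_E\Delta^+\,dr\ge\int_E\Delta\,dr-R\ge\frac13\,\Delta(t+5)-R .$$
There are only finitely many choices of $t'$ and of the sign, so we may add up the corresponding errors. \qed

\subsection{Proof of Theorem \ref{thm-stability} and Corollary \ref{cor-uniform}}

Lemmas \ref{lemma-balance} and \ref{lemma-dissipation} give, for every $t\ge0$,
$$(1+c)\,\EE\Delta(t+5)\le\EE\Delta(t)+C(e^{-ct}+\eps_N).$$
Since $\Delta\le1$, iteration yields $\EE\Delta(t)\le C(e^{-ct}+\eps_N)$, with a smaller $c$.

The relay $\sigma^y$ is nonincreasing in $y$, by Lemma \ref{lemma-key}. Hence
$$\PP\big(\sigma^y(t)\ne\sigma^{p_\infty}(t)\big)\le\EE|M(y)-m|+Ce^{-ct}\le C(\delta+e^{-ct}).$$
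So the fraction $\Delta_0(t)$ of agents with $\sigma_i(t)\ne\sigma_i^{p_\infty}(t)$ satisfies the required bound.

For the price, let $\eps=\min\{(p_\infty-\beta_N(t))^+,1\}$. If $\eps>0$, every agent with $\sigma_i^{p_\infty}(t)=0$ and $\bid_i(t)>p_\infty-\eps$ is a vendor in the market, and so is counted in $\Delta_0(t)$. By Lemma \ref{lemma-stationary}(3), the stationary mass of such agents is at least $c\eps^2$.

By the Dvoretzky--Kiefer--Wolfowitz inequality, their empirical fraction differs from this mass by a quantity whose supremum over $\eps$ has mean at most $C(N^{-1/2}+e^{-ct})$. Thus $c\eps^2\le\Delta_0(t)+R$. The same holds for $\min\{(\alpha_N(t)-p_\infty)^+,1\}$. Since $p_N\in[\beta_N,\alpha_N]$, Theorem \ref{thm-stability} follows.

Under the assumptions of Corollary \ref{cor-uniform}, $\EE|n_N/N-m|\le N^{-1/2}$. Let $N\to\infty$ in Theorem \ref{thm-stability} and use Theorem \ref{thm-limit}. We obtain
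$$\min\{|p(t)-p_\infty|^2,1\}+\PP\big(\sigma[p](t)\ne\sigma^{p_\infty}(t)\big)\le Ce^{-ct}.$$
The law of $(\theta,X(t),\sigma^{p_\infty}(t))$ converges exponentially to \eqref{equilibrium}, so the first statement follows from Lemma \ref{lemma-equivalence}.

For the second statement, use Theorem \ref{thm-limit} on $[0,T]$. For $t\ge T$, compare both the finite market and its limit with the equilibrium. Then let $N\to\infty$ and afterwards $T\to\infty$. \qed

\subsection{Some final remarks}

In the setting of \cite{GG} the valuations are reflected Brownian motions, so \eqref{ergodic} holds for all data. One finds
$$M(y)=\frac{B-\frac a2-y}{A+B-a}.$$
Thus $p_\infty$ is the equilibrium price of \cite{GG}, and admissibility is the strict form of the restriction on the masses given there. Theorem \ref{thm-stability} shows that the finite market reaches this price from every initial allocation, whether or not the solution of \eqref{LL} stays in $(-A+a,B-a)$. We make no claim about the limit equation after time $T^*$.

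Some assumption like \eqref{ergodic} is needed. For Brownian valuations on the line and unequal masses, the price drifts away like $\sqrt t$ \cite{CMP}. The proofs also use that the valuations do not react to the price, since this is what allows two markets to be driven by the same quotes. The oscillations found in \cite{GGS} come from a feedback of the price, and Corollary \ref{cor-uniform} shows that differences between the agents cannot replace it.

We have not proved that the price is more than continuous for a general population. We also do not expect the exponent $1/6$ to be optimal. The predictions of \cite{BHC} for annihilation fronts suggest price fluctuations of order $(\log N/N)^{1/2}$.

\section{Appendix}

Here we prove Lemma \ref{lemma-equivalence}. Fix a continuous function $p:[0,T)\to\cP$ with $p(0)=p_I$. Fix also a type $\theta$, and write $x^\pm(t)=x_\theta^\pm(p(t))$.

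Apply It\^o's formula to $(1-\sigma[p])\psi(X,t)$ and to $\sigma[p]\psi(X,t)$. It shows that the laws described in the lemma solve the first two lines of \eqref{system}, with $\lambda^B$ and $\lambda^V$ the intensities of purchases and sales. For these laws, the third line of \eqref{system} is \eqref{clearing}. It remains to show that, for given $p$, the first two lines have only one solution.

Let $(u,v,\lambda^B,\lambda^V)$ be any solution. The sum $u+v$ solves the forward equation without sources. So it is the law of $X(t)$, and it has a density for $t>0$.

Fix $t>0$ and a smooth function $\varphi\ge0$ with compact support in the interior of $\Omega\cap\{x<x^+(t)\}$. For a continuous curve $\gamma$, put
$$\psi_\gamma(x,r)=\EE_{x,r}\big[\varphi(X(t));\ X<\gamma\text{ on }[r,t]\big].$$
Suppose that $\gamma$ is smooth and uniformly close to $x^+$. By Schauder theory, $\psi_\gamma$ is a classical solution of $(\partial_r+\cL_\theta)\psi=0$ in $\{x<\gamma(r)\}$. It satisfies the Neumann condition, and it vanishes for $x\ge\gamma(r)$.

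If $\gamma>x^+$, we cut $\psi_\gamma$ off between $x^+$ and $\gamma$ and use it as a test function. The term with $\lambda^B$ is nonpositive, so
$$\langle u(t),\varphi\rangle\le\langle u(0),\psi_\gamma(\cdot,0)\rangle+\int_0^t\psi_\gamma(x^-(r),r)\,\lambda^V(dr).$$

If $\gamma<x^+$, we test with $F(\psi_\gamma)$, where $F$ is smooth, convex and zero near the origin. This function vanishes on the curve $x^+$, and
$$(\partial_r+\cL_\theta)F(\psi_\gamma)=F''(\psi_\gamma)\,(\partial_x\psi_\gamma)^2\ge0 .$$
Letting $F$ tend to the identity gives the opposite inequality.

As $\gamma\to x^+$ from either side, Lemma \ref{lemma-paths}(1) shows that $\psi_\gamma\to\psi_{x^+}$ at every point with $x<x^+(r)$. By \eqref{initial}, $u(0)$ is carried by such points. Hence $u(t)$ is obtained by running the diffusion, killed on $x^+$, from the initial measure $u(0)$ and from the source $\lambda^V$ on the curve $x^-$.

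Let $\tau^+$ be the hitting time of $x^+$. Testing the equation for $u$ with $\psi=1$ now gives
$$\lambda^B(0,t]=\int\PP_{x,0}(\tau^+\le t)\,u(0)(dx)+\int_0^t\PP_{x^-(r),r}(\tau^+\le t)\,\lambda^V(dr).$$
The symmetric identity expresses $\lambda^V$ in terms of $v(0)$ and $\lambda^B$.

The two curves are continuous and at least $K^{-2}$ apart. So on each compact time interval there is $h>0$ such that the probability of going from one curve to the other within time $h$ is at most $1/2$. The two identities therefore determine $(\lambda^B,\lambda^V)$, by contraction in total variation on successive intervals of length $h$. These measures in turn determine $u$ and $v$. \qed

\end{document}
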